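\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{ddd}[prop]{Definition}

\newcommand{\gl}{{\mathfrak g}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Cg}{{\mathcal C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\ten}{\otimes}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\erf}{erf}

\title{Heat semigroups and the integrability of Lie algebras of operators on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order of smoothness of the heat semigroup that is needed to integrate a Lie algebra of closed operators on a Banach space, answering a question of Robinson. Order three is sufficient and order two is not. For conservative operators no estimate on the semigroup has to be assumed. In particular Nelson's criterion holds in every Banach space once $1-\Delta$ is replaced by its square. Without the square it fails, already for derivations of a commutative $C^*$-algebra.
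\end{abstract}

\maketitle

\section{Introduction}

A strongly continuous representation of a Lie group on a Banach space can be differentiated to a representation of the Lie algebra by unbounded operators $\delta_1,\dots,\delta_d$. The converse is delicate: two generators of isometry groups may commute on a common core while the groups do not commute. On a Hilbert space the classical remedy is Nelson's theorem \cite{n}. It states that a representation by skew-symmetric operators on a dense invariant domain is integrable if $1-\Delta$ has dense range, where $\Delta=\sum_k\delta_k^2$ is the Laplacian. The problem is also of interest on other spaces, for example for derivations of $C^*$-algebras. We refer to \cite{jm} for the early history.

The known extensions of Nelson's theorem to Banach spaces impose smoothing properties on the heat semigroup $S$ generated by $\Delta$. Bratteli, Goodman, J{\o}rgensen and Robinson \cite{bgjr} proved that every group representation satisfies
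\begin{equation}
\label{grad}
\|\delta_kS_t\|\le c\,t^{-1/2},\qquad 0<t\le 1 \ ,
\end{equation}
and that for a smoothing semigroup and weakly conservative operators this estimate characterizes integrability. Other elliptic operators, again subject to smoothing estimates, were treated in \cite{c}. In \cite[\S 1]{r1} Robinson asked for the minimal smoothness requirements on $S$. The best answer recorded there is that conditions of order four suffice in general, and conditions of order three for unitary representations; see also \cite{r2}. We know of no later improvement. The purpose of this paper is to show that the minimal order on Banach spaces is three, and that in the isometric case the estimates can be dispensed with altogether.

Our results are the following.

A Lie algebra of closed, weakly conservative operators is integrable if and only if the heat semigroup exists, maps into the $C^3$-vectors and fulfills \eqref{grad}. No estimate for second or third derivatives is required. If the operators are conservative, then \eqref{grad} is superfluous as well (Prop.~\ref{main}). Whether it is superfluous for operators that are only weakly conservative is not decided here.

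For conservative operators we also obtain a criterion in which the semigroup does not appear: a representation on a dense invariant domain is integrable if $(1-\Delta)^2$ has dense range (Prop.~\ref{nelson}). This is a version of Nelson's theorem for arbitrary Banach spaces.

Both criteria are optimal. On $L^p$ with $1\le p<4/3$ there is a non-integrable representation of $\bR^2$ by generators of isometry groups whose heat semigroup maps into the $C^2$-vectors and satisfies all the expected estimates of order one and two. From it we construct two $*$-derivations of a commutative $C^*$-algebra for which Nelson's criterion, with the first power of $1-\Delta$, fails (\S\ref{examples}).

The main new tool is an inequality
$$\|\delta_kv\|\le C\lambda^{-3/2}\|(\lambda-\Delta)^2v\| \ ,$$
which holds for every representation by conservative operators, integrable or not (\S\ref{maxpr}). We derive it from a maximum principle for a triangular system. It may be seen as a resolvent version of Bismut's formula for the gradient of a heat semigroup \cite{b}. Then we commute the gradient with the resolvent in order to pass from three derivatives to all derivatives (\S\ref{smooth}), and we integrate by means of analytic vectors (\S\ref{analytic}). In these two steps we follow the general strategy of \cite{n}\cite{bgjr}\cite{r2}. Our analytic vectors come from infinite products of resolvents, a device akin to the infinite products of Dixmier and Malliavin \cite{dm}.

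\section{Lie algebras of closed operators}
\label{prel}

We begin with the definitions and some algebraic identities. For the facts about semigroups used below (the theorems of Hille--Yosida and Lumer--Phillips, relatively bounded perturbations, invariant cores) see \cite{en}.

Let $E$ be a real or complex Banach space. Let $\gl$ be a real Lie algebra with basis $X_1,\dots,X_d$, which we declare to be orthonormal, and let $G$ be the corresponding connected, simply connected Lie group.

Let $\delta_1,\dots,\delta_d$ be closed operators on $E$ and let $\D_1$ be a subspace of $\bigcap_k\dom\delta_k$. For $X=\sum_kx_kX_k$ we write $V(X)=\sum_kx_k\delta_k$, and we set
$$\D_{n+1}=\{a\in\D_1~|~\delta_ka\in\D_n \mbox{ for all } k\} \ .$$

\begin{ddd}
These data are called a representation of $\gl$ if $\D_2$ is dense and $[V(X),V(Y)]=V([X,Y])$ on $\D_2$ for all $X,Y\in\gl$. The representation is integrable if there is a strongly continuous representation $U$ of $G$ on $E$ such that $\delta_k$ is the generator of $t\mapsto U(\exp tX_k)$ for all $k$.
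\end{ddd}

Two cases are of interest. If $\D_1=\bigcap_k\dom\delta_k$, then we say that the representation has maximal domain. The elements of $\D_n$ are then the $C^n$-vectors. If $\D_1$ is invariant under all $\delta_k$, then $\D_n=\D_1$ for all $n$.

The Laplacian is the operator $\Delta=\sum_k\delta_k^2$ with domain $\D_2$. We consider its square on
$$\Cg=\{v\in\D_3~|~\Delta v\in\D_2\} \ .$$

\begin{ddd}
An operator $\delta$ is conservative if $\|(1+t\delta)a\|\ge\|a\|$ for all $t\in\bR$ and $a\in\dom\delta$. It is weakly conservative if there are $M\ge1$ and $\omega\ge0$ such that
$$\|(1+t\delta)^na\|\ge M^{-1}(1-\omega|t|)^n\|a\|$$
for all $n\ge1$, $a\in\dom\delta^n$ and $t\in\bR$ with $\omega|t|<1$.
\end{ddd}

Generators of strongly continuous groups are weakly conservative, and generators of isometry groups are conservative. A densely defined conservative operator is closable and its closure is conservative.

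The following notion collects what is needed for the integration. We write $R_\lambda=(\lambda-H)^{-1}$.

\begin{ddd}
\label{adm}
A representation is admissible if
\begin{enumerate}
\item $\Delta$ is closable and its closure $H$ generates a strongly continuous semigroup $S$,
\item $\Cg$ is dense in $\dom H^2$ for the graph norm,
\item $\dom H\subset\dom\delta_k$ and $\|\delta_kR_\lambda\|\le c\lambda^{-1/2}$ for some $c$, all $k$ and all large $\lambda$.
\end{enumerate}
\end{ddd}

We will also need systems. For a finite dimensional real Euclidean space $W$ we endow the space $\Hom(W,E)$ of real linear maps with the operator norm. Operators on $E$ act on it by composition. Given endomorphisms $B=(B_1,\dots,B_d)$ of $W$ we set $\delta_k^Bx=\delta_kx+xB_k$ and
$$L^B=\sum_k(\delta_k^B)^2=\Delta+K^B,\qquad K^Bx=\sum_k(2\,\delta_kxB_k+xB_k^2) \ .$$

For $a\in\D_m$ define $\nabla^ma\in\Hom(\gl^{\ten m},E)$ by
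$$\nabla^ma\,(Y_1\ten\dots\ten Y_m)=V(Y_1)\cdots V(Y_m)a \ .$$
Let $B_k$ be $-\ad X_k$, acting on $\gl^{\ten m}$ by the Leibniz rule. Then $\|B_k\|\le m\beta$, where $\beta=\max_k\|\ad X_k\|$. For this choice of $B$ we write $L_m,K_m$ instead of $L^B,K^B$. The commutation relations imply that
\begin{equation}
\label{inter}
\nabla^m\delta_k=\delta_k^B\nabla^m \mbox{ on } \D_{m+1} \ ,\qquad \nabla^m\Delta=L_m\nabla^m \mbox{ on } \D_{m+2} \ .
\end{equation}

\section{A maximum principle}
\label{maxpr}

Throughout this section the operators $\delta_k$ are conservative. We do not assume that they are generators. The first proposition is a substitute for the Taylor expansion of an isometry group.

\begin{prop}
\label{taylor}
Let $\delta$ be densely defined and conservative. Then for $t\to0$
$$\|a+t\delta a+\tfrac12t^2\delta^2a\|\le\|a\|+o(t^2) \ ,$$
uniformly for $a$ in a bounded subset of a finite dimensional subspace of $\dom\delta^2$.
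\end{prop}

\begin{proof}
Since $-\delta$ is conservative as well, we may assume that $t>0$. Let $b\in\dom\delta$ and $P(t)=a+t\delta a+\frac12t^2b$. Then $P(t)\in\dom\delta$ and
$$P'(t)-\delta P(t)=t(b-\delta^2a)-\tfrac12t^2\delta b \ .$$
For $h>0$ we have that $P(t-h)=(1-h\delta)P(t)-h(P'-\delta P)(t)+O(h^2)$, hence
$$\|P(t)\|\le\|P(t-h)\|+h\|(P'-\delta P)(t)\|+O(h^2) \ .$$
Thus the derivative of the locally Lipschitz function $\|P\|$ is at most $\|P'-\delta P\|$ almost everywhere. We integrate, and then replace $b$ by $\delta^2a$ in $P(t)$. This gives
$$\|a+t\delta a+\tfrac12t^2\delta^2a\|\le\|a\|+t^2\|b-\delta^2a\|+\tfrac16t^3\|\delta b\| \ .$$
Let $\eta>0$. Since $\dom\delta$ is dense, on a finite dimensional subspace of $\dom\delta^2$ we can choose $b$ as a linear function of $a$ with $\|b-\delta^2a\|\le\eta\|a\|$. The assertion follows.
\end{proof}

\begin{prop}
\label{diss}
For any $W$ and $B$, any $x\in\Hom(W,\D_2)$ and $\lambda>0$
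$$\|(\lambda-L^B)x\|\ge\Big(\lambda-2\sum_k\|B_k\|^2\Big)\|x\| \ .$$
In particular $\Delta$ is dissipative.
\end{prop}

\begin{proof}
Choose a unit vector $w\in W$ and $\varphi\in E^*$ of norm one with $\varphi(x(w))=\|x\|$. Fix $k$ and consider the smooth functions
$$f(t)=\re\varphi\big((1+t\delta_k+\tfrac12t^2\delta_k^2)\,x(e^{tB_k}w)\big) \ ,\qquad g(t)=\|x\|\,|e^{tB_k}w| \ .$$
We have that $f(0)=g(0)$, and $f(t)\le g(t)+o(t^2)$ by the previous proposition. Hence $f'(0)=g'(0)$ and $f''(0)\le g''(0)$. Now
$$f''(0)=\re\varphi\big(((\delta_k^B)^2x)(w)\big)$$
and
$$g''(0)=\|x\|\big(|B_kw|^2+\langle B_k^2w,w\rangle-\langle B_kw,w\rangle^2\big)\le2\|B_k\|^2\|x\| \ .$$
Sum over $k$ and use that $\|(\lambda-L^B)x\|\ge\re\varphi\big(((\lambda-L^B)x)(w)\big)$. For the last assertion take $W=\bR$ and $B=0$.
\end{proof}

The matrices $B_k$ in this proposition are arbitrary. We apply it to a triangular system that couples a vector with its gradient.

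\begin{prop}
\label{apriori}
For $\lambda>8d\beta^2$ and $v\in\Cg$
$$\|\nabla v\|\le4\sqrt d\,\lambda^{-3/2}\|(\lambda-\Delta)^2v\| \ .$$
\end{prop}

\begin{proof}
Let $s=(\lambda/8d)^{1/2}$ and $W=\gl\oplus\bR$. Define
$$B_k(Y,r)=\big([Y,X_k],\,s\langle Y,X_k\rangle\big) \ .$$
Then $2\sum_k\|B_k\|^2\le2d(\beta^2+s^2)\le\lambda/2$.

We write an element $x\in\Hom(W,\D_2)$ as a pair $(y,f)$ with $y\in\Hom(\gl,\D_2)$ and $f\in\D_2$, so that $x(Y,r)=y(Y)+rf$. Expanding $\delta_k^2x+2\delta_kxB_k+xB_k^2$ and summing over $k$ we find that
$$L^B(y,f)=(L_1y+2s\nabla f+s\tau f,\ \Delta f) \ .$$
Here $\tau(Y)=\sum_k\langle[Y,X_k],X_k\rangle$ is a linear form of norm at most $d\beta$, and $\tau f$ is the map $Y\mapsto\tau(Y)f$.

Now take $f=(\lambda-\Delta)v$ and $y=2s\nabla v$. Since $v\in\Cg$, the pair $(y,f)$ is in $\Hom(W,\D_2)$. By eq.~\ref{inter} we have that $(\lambda-L_1)y=2s\nabla f$. Hence the gradient of $f$ cancels:
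$$(\lambda-L^B)(y,f)=\big(-s\tau f,\ (\lambda-\Delta)^2v\big) \ .$$
Since $\Delta$ is dissipative, $\|f\|\le\lambda^{-1}\|(\lambda-\Delta)^2v\|$. Furthermore $sd\beta/\lambda\le1/8$. Thus Prop.~\ref{diss} implies that
$$\lambda s\|\nabla v\|\le\tfrac\lambda2\|(y,f)\|\le\tfrac98\|(\lambda-\Delta)^2v\| \ .$$
The assertion follows since $\frac98\sqrt8<4$.
\end{proof}

\begin{prop}
\label{autom}
A representation by conservative operators is admissible if $(1-\Delta)^2\Cg$ is dense in $E$.
\end{prop}

\begin{proof}
The operator $\Delta$ is densely defined and dissipative, and $(1-\Delta)\D_2$ is dense. Hence its closure $H$ generates a contraction semigroup. Since $(1-H)^2$ is an isomorphism from $\dom H^2$ onto $E$, the space $\Cg$ is dense in $\dom H^2$.

As $\delta_k$ is closed, the previous proposition implies that $\dom H^2\subset\dom\delta_k$ and that $\|\delta_kR_\mu^2\|\le4\sqrt d\,\mu^{-3/2}$ for $\mu>8d\beta^2$. For $a\in E$ we have that
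$$R_\lambda a=\int_\lambda^\infty R_\mu^2a~d\mu \ ,$$
and the integrand is continuous with values in $\dom H^2$. Using again that $\delta_k$ is closed we conclude that $R_\lambda a\in\dom\delta_k$ and $\|\delta_kR_\lambda\|\le8\sqrt d\,\lambda^{-1/2}$ for $\lambda>8d\beta^2$.
\end{proof}

\section{Smooth vectors}
\label{smooth}

In this section and the next we consider an admissible representation. The operators need not be conservative.

Fix $\lambda_0$ greater than the growth bound of $S$. Let $E_n=\dom H^n$ with the norm $\|a\|_n=\|(\lambda_0-H)^na\|$, and let $E_\infty=\bigcap_nE_n$. The space $E_\infty$ is dense in each $E_n$. For large $\lambda$ the resolvent has norm $O(\lambda^{-1})$ on $E_n$ and norm $O(1)$ as a map from $E_n$ to $E_{n+1}$.

By Def.~\ref{adm}(3) the gradient $\nabla$ is defined and bounded on $E_1$, and each $\delta_k$ is $H$-bounded with relative bound zero. Hence $H+K_1$ is a closed operator with domain $\Hom(\gl,E_1)$.

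\begin{prop}
\label{commut}
If $a\in E_2$, then $\nabla a\in\Hom(\gl,E_1)$ and $(H+K_1)\nabla a=\nabla Ha$.
\end{prop}

\begin{proof}
For $a\in\Cg$ this is eq.~\ref{inter}. In general choose $v_j\in\Cg$ converging to $a$ in $E_2$. Then $\nabla v_j\to\nabla a$ and $(H+K_1)\nabla v_j=\nabla Hv_j\to\nabla Ha$. The assertion follows since $H+K_1$ is closed.
\end{proof}

\begin{prop}
\label{scale}
For all $n\ge0$ we have that $\delta_kE_{n+1}\subset E_n$, and for any $\eta>0$ there is $C_\eta$ such that
$$\|\delta_ka\|_n\le\eta\|a\|_{n+1}+C_\eta\|a\|_n \ ,\qquad a\in E_{n+1} \ .$$
\end{prop}

\begin{proof}
The case $n=0$ was noted above. Let $n\ge1$ and assume the assertion for all $m<n$. Then for $m<n$ the norm of $K_1R_\lambda$ on $\Hom(\gl,E_m)$ tends to zero for $\lambda\to\infty$. We fix $\lambda$ so large that
$$\lambda-H-K_1=(1-K_1R_\lambda)(\lambda-H):\Hom(\gl,E_{m+1})\to\Hom(\gl,E_m)$$
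is an isomorphism for $m=0$ and for $m=n-1$.

Let $a\in E_{n+1}$. By the previous proposition and the induction hypothesis
$$(\lambda-H-K_1)\nabla a=\nabla(\lambda-H)a\in\Hom(\gl,E_{n-1}) \ .$$
Injectivity for $m=0$ and surjectivity for $m=n-1$ imply that $\nabla a\in\Hom(\gl,E_n)$. Moreover
$$\|\nabla a\|_n\le C\|\nabla(\lambda-H)a\|_{n-1}$$
with $C$ independent of $a$. Now apply the estimate for $n-1$ to $(\lambda-H)a$.
\end{proof}

It follows that $E_\infty$ is invariant under the $\delta_k$ and that the products $\delta_i\delta_j$ are bounded from $E_2$ to $E$. Since $\Cg$ is dense in $E_2$, the commutation relations and the equation $H=\sum_k\delta_k^2$ hold on $E_2$. Thus the $\delta_k$ also define a representation with invariant domain $E_\infty$. In particular eq.~\ref{inter} holds on $E_\infty$ for all $m$, with $H$ in place of $\Delta$.

\section{Analytic vectors and integration}
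\label{analytic}

For $\rho>0$ let $\A_\rho$ be the space of those $b\in E_\infty$ for which
$$\sum_{n\ge0}\frac{s^n}{n!}\|\nabla^nb\|<\infty \quad\mbox{ for all } 0<s<\rho \ .$$
It is invariant under the $\delta_k$ since $\|\nabla^n\delta_kb\|\le\|\nabla^{n+1}b\|$.

\begin{prop}
\label{anal}
There is $\rho>0$ such that $\A_\rho$ is dense in $E_1$.
\end{prop}

\begin{proof}
Let $\|S_t\|\le M_0e^{\omega_0t}$ with $\omega_0\ge0$. Choose $c$ and $\Lambda>2\omega_0$ such that $\|R_\lambda\|\le c\lambda^{-1}$ and $\|\delta_kR_\lambda\|\le c\lambda^{-1/2}$ for $\lambda\ge\Lambda$. Enlarging $\Lambda$ we may assume that $cd(2\beta\Lambda^{-1/2}+\beta^2\Lambda^{-1})\le\frac12$.

Let $m\ge0$ and $\lambda\ge\Lambda(m+1)^2$. For $y\in\Hom(\gl^{\ten m},E_\infty)$
$$\|K_my\|\le cd\,(2m\beta\lambda^{-1/2}+m^2\beta^2\lambda^{-1})\|(\lambda-H)y\|\le\tfrac12\|(\lambda-H)y\| \ ,$$
hence $\|(\lambda-H)y\|\le2\|(\lambda-L_m)y\|$. We apply this to $y=\nabla^ma$ with $a\in E_\infty$. By eq.~\ref{inter}
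$$\|\nabla^{m+1}a\|\le\sum_k\|\delta_k\nabla^ma\|\le2cd\,\lambda^{-1/2}\|\nabla^m(\lambda-H)a\| \ .$$
Set $\lambda_j=\Lambda j^2$, $Q_j=\lambda_jR_{\lambda_j}$ and $\rho=(2cd\sqrt\Lambda)^{-1}$. We have shown that
\begin{equation}
\label{peel}
\|\nabla^{m+1}Q_ja\|\le\frac j\rho\,\|\nabla^ma\| \ ,\qquad a\in E_\infty,~j\ge m+1 \ .
\end{equation}

The operators $Q_j$ commute. Writing them as Laplace transforms of $S$ one sees that any finite product of distinct $Q_j$ has norm at most
$$C_0=M_0\prod_{j\ge1}(1-\omega_0/\lambda_j)^{-1}<\infty \ .$$
For $a\in E_\infty$ we have that $\|Q_ja-a\|_n=\|R_{\lambda_j}Ha\|_n\le c\lambda_j^{-1}\|Ha\|_n$. Therefore the product $P_Na=\prod_{j\ge N}Q_j\,a$ converges in every $E_n$, and $P_Na\to a$ in every $E_n$ for $N\to\infty$.

Write $P_Na=Q_{N+n-1}\cdots Q_NP_{N+n}a$ and apply eq.~\ref{peel} to the $n$ factors from left to right. This gives
$$\|\nabla^nP_Na\|\le C_0\,\rho^{-n}N(N+1)\cdots(N+n-1)\|a\| \ .$$
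Hence $\sum_ns^n\|\nabla^nP_Na\|/n!\le C_0(1-s/\rho)^{-N}\|a\|$ for $0<s<\rho$. Thus $P_Na\in\A_\rho$ for all $N\ge1$.
\end{proof}

We fix such a $\rho$ and write $\A=\A_\rho$.

\begin{prop}
\label{gen}
If $\delta_k$ is weakly conservative, then it generates a strongly continuous group $U_k$. For $b\in\A$ and $|s|<\rho/2$ we have that $U_k(s)b=\sum_ns^n\delta_k^nb/n!$.
\end{prop}

\begin{proof}
Write $\delta=\delta_k$ and denote the sum of the series by $b(s)$. Since $\delta$ is closed, $b(s)$ is in the domain of all powers of $\delta$, and these may be applied term by term. The double series for $(1-s\delta/n)^nb(s)$ is dominated, uniformly in $n$, by the expansion of $\sum_l(2|s|)^l\|\delta^lb\|/l!$. Hence $(1-s\delta/n)^nb(s)\to b$ for $n\to\infty$. By weak conservativity
$$\|b(s)\|\le Me^{\omega|s|}\|b\| \ .$$

Let $\mu$ be real and let $\varphi\in E^*$ vanish on $(\mu-\delta)\A$. Then $\varphi(b(s))=e^{\mu s}\varphi(b)$ for $b\in\A$. Take $|s|=\rho/4$ with $s$ of the same sign as $\mu$. Since $\A$ is dense, we get that
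$$\|\varphi\|\le Me^{(\omega-|\mu|)\rho/4}\|\varphi\| \ .$$
Thus $\varphi=0$ if $|\mu|$ is large. For such $\mu$ the operator $\mu-\delta$ is closed, bounded below and has dense range. So it is invertible, and $\|(\mu-\delta)^{-n}\|\le M(|\mu|-\omega)^{-n}$. By the Hille--Yosida theorem $\delta$ generates a group. The formula holds because $b'(s)=\delta b(s)$ and $b(0)=b$.
\end{proof}

\begin{prop}
\label{integ}
An admissible representation by weakly conservative operators is integrable.
\end{prop}

\begin{proof}
The space $\bigcap_k\dom\delta_k$ is complete for the norm $\|a\|+\|\nabla a\|$. Let $F$ be the closure of $E_\infty$ in it. By Prop.~\ref{anal} the space $\A$ is dense in $F$.

Let $b\in\A$ and $|s|<\rho/2$. The series for $U_k(s)b$ converges in $F$. By eq.~\ref{inter}
$$\nabla\delta_k^nb=\sum_{j=0}^n\binom nj\,\delta_k^j(\nabla b)(-\ad X_k)^{n-j} \ .$$
Summing up we obtain that $\nabla U_k(s)b=U_k(s)(\nabla b)e^{-s\ad X_k}$. By density $U_k(s)$ preserves $F$ and
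\begin{equation}
\label{Ad}
V(Y)U_k(s)a=U_k(s)V\big(\Ad(\exp(-sX_k))Y\big)a \ ,\qquad a\in F,~Y\in\gl \ .
\end{equation}

Let $\Omega$ be a neighbourhood of $e\in G$ on which $g=\exp(t_1X_1)\cdots\exp(t_dX_d)$ defines coordinates with $|t_k|<\rho/2$. Set
$$T(g)=U_1(t_1)\cdots U_d(t_d) \ .$$
For $a\in F$ it follows from eq.~\ref{Ad} that $\partial_jT(g)a=T(g)V(Z_j)a$, where
$$Z_j=\Ad\big(\exp(t_{j+1}X_{j+1})\cdots\exp(t_dX_d)\big)^{-1}X_j=g^{-1}\partial_jg \ .$$
Hence $g\mapsto T(g)a$ is continuously differentiable in $E$, and along any smooth path in $\Omega$
$$\frac d{ds}T(g(s))a=T(g(s))V\big(g(s)^{-1}g'(s)\big)a \ .$$
In the same way $T(g)^{-1}a=U_d(-t_d)\cdots U_1(-t_1)a$ lies in $F$ and is continuously differentiable in $E$.

Let $\Omega'$ be a connected open neighbourhood of $e$ with $\Omega'\Omega'\subset\Omega$. Let $g\in\Omega'$, let $h(s)$ be a smooth path in $\Omega'$ starting at $e$, and put $a(s)=T(h(s))^{-1}a$ with $a\in F$. Then
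$$\frac d{ds}T(gh(s))a(s)=T(gh(s))\Big(V\big(h(s)^{-1}h'(s)\big)a(s)+a'(s)\Big) \ .$$
For $g=e$ the left hand side vanishes, hence so does the bracket. Since the bracket does not depend on $g$, the left hand side vanishes for all $g$. It follows that $T(gh)=T(g)T(h)$ for $g,h\in\Omega'$.

As $G$ is simply connected, this local homomorphism extends to a representation $U$ of $G$. It is strongly continuous, and $U(\exp tX_k)=U_k(t)$ for small $t$, hence for all $t$.
\end{proof}

\section{Integrability criteria}
\label{criteria}

We can now prove the main results. The first one is the Banach space version of Nelson's theorem.

\begin{prop}
\label{nelson}
Consider a representation of $\gl$ by conservative operators. If $(1-\Delta)^2\Cg$ is dense in $E$, then it integrates to an isometric representation of $G$.

In particular let $V$ be a Lie algebra homomorphism from $\gl$ into the endomorphisms of a dense subspace $\D\subset E$. If the $V(X_k)$ are conservative and $(1-\Delta)^2\D$ is dense, then their closures generate an isometric representation of $G$.
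\end{prop}

\begin{proof}
The representation is admissible by Prop.~\ref{autom} and integrable by Prop.~\ref{integ}. Conservative generators generate isometry groups, and the subgroups $\exp(\bR X_k)$ generate $G$. For the second assertion let $\delta_k$ be the closure of $V(X_k)$ and let $\D_1=\D$. Then $\Cg=\D$.
\end{proof}

If $E$ is a $C^*$-algebra, $\D$ a $*$-subalgebra and the $V(X_k)$ are $*$-derivations, then they are conservative as soon as $\Delta$ is dissipative \cite{bj}. A group generated by the closure of a $*$-derivation consists of automorphisms. Hence a Lie algebra of $*$-derivations of $\D$ integrates to an action of $G$ if $\Delta$ is dissipative and $(1-\Delta)^2\D$ is dense.

\begin{prop}
\label{main}
A representation of $\gl$ with maximal domain is integrable if and only if
\begin{enumerate}
\item the operators $\delta_k$ are weakly conservative,
\item $\Delta$ is closable and its closure generates a strongly continuous semigroup $S$ with $S_tE\subset\D_3$ for $t>0$,
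\item there is $c$ such that $\|\delta_kS_t\|\le c\,t^{-1/2}$ for $0<t\le1$ and all $k$.
\end{enumerate}
If the $\delta_k$ are conservative, then condition {\rm(2)} alone is equivalent to integrability.
\end{prop}

\begin{proof}
The necessity is known. Condition (1) follows from the Hille--Yosida theorem. For a strongly continuous representation of $G$ the closure of the Laplacian generates a strongly continuous semigroup that maps into the $C^\infty$-vectors \cite[Ch.~I]{r3}, and (3) is proven in \cite{bgjr}.

Assume (2) and let $H$ be the closure of $\Delta$. For $a\in\dom H^2$ and $t>0$ both $S_ta$ and $HS_ta=S_tHa$ are in $\D_3$. Hence $S_ta\in\Cg$. Since $S_ta\to a$ in $\dom H^2$ for $t\to0$, the first two conditions of Def.~\ref{adm} are fulfilled.

If the $\delta_k$ are conservative, then $H$ is dissipative by Prop.~\ref{diss}. Thus $1-H$ is invertible, $(1-\Delta)^2\Cg$ is dense, and Prop.~\ref{nelson} applies.

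In general (3) and the semigroup property give $\|\delta_kS_t\|\le c't^{-1/2}e^{\omega't}$ for all $t>0$ and suitable $c',\omega'$. Since $\delta_k$ is closed, taking the Laplace transform yields the third condition of Def.~\ref{adm}. Now apply Prop.~\ref{integ}.
\end{proof}

The examples below show that in Prop.~\ref{main} one cannot replace $\D_3$ by $\D_2$, and that in Prop.~\ref{nelson} one cannot omit the square.

\section{Examples of non-integrable representations}
\label{examples}

\subsection{Odd functions on a branched plane}
\label{plane}

We use the Riemann surface of the square root, on which Nelson based his example of non-commuting unitary groups, see \cite[\S VIII.5]{rs}. On $L^2$ its Laplacian is not essentially selfadjoint. We will see that on odd functions this defect disappears for $p<4/3$.

Let $\Sigma$ be the connected double cover of $\bR^2\setminus\{0\}$, with polar coordinates $r>0$ and $\theta\in\bR/4\pi\bZ$. A function on $\Sigma$ is called odd if it changes sign under the deck transformation. The modulus of an odd function and the product of two odd functions are functions on the plane. Let $E^p$ be the space of real odd functions whose modulus is in $L^p(\bR^2)$. A measurable section of the cover identifies it with $L^p(\bR^2)$. Let $\D$ be the space of smooth odd functions with compact support in $\Sigma$.

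Outside the $x_k$-axis, which is a null set, the translations in the direction $x_k$ lift to a flow on $\Sigma$. For $1\le p<\infty$ this flow defines a strongly continuous isometry group $U_k$ on $E^p$. Its generator $\delta_k$ equals $\partial_k$ on $\D$. The elements of $\D$ whose support does not meet the $x_k$-axis form a dense $U_k$-invariant subspace. Hence $\D$ is a core for $\delta_k$.

The domain of $\delta_k$ consists of all $f\in E^p$ whose weak derivative $\partial_kf$ on $\Sigma$ is in $E^p$. Indeed, the weak derivative extends $\delta_k$, and the equation $\partial_kf=f$ has no nonzero solution in $E^p$. Thus $\delta_1,\delta_2$ define a representation of the abelian Lie algebra $\bR^2$ with maximal domain, and $\D_2$ is the odd part of the Sobolev space $W^{2,p}(\Sigma)$.

\begin{prop}
\label{Lp}
Let $1\le p<4/3$. Then $(1-\Delta)\D$ is dense in $E^p$ and the closure of $\Delta$ generates a contraction semigroup $S$. We have that $S_tE^p\subset\D_2$ and
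$$\|\delta_iS_t\|\le c\,t^{-1/2} \ ,\qquad\|\delta_i\delta_jS_t\|\le c\,t^{-1}$$
for all $t>0$ and $i,j\in\{1,2\}$. The representation is not integrable.
\end{prop}

\begin{proof}
Let $s>0$. The operator $U_1(s)U_2(s)U_1(-s)U_2(-s)$ moves a point around a square. It multiplies a function by $-1$ at the points whose square surrounds the origin. Hence the groups do not commute and the representation is not integrable.

Let $q\in(4,\infty]$ be the exponent conjugate to $p$, and let $v\in E^q$ annihilate $(1-\Delta)\D$. Then $v$ is smooth and $\Delta v=v$ on $\Sigma$. Its Fourier coefficients $v_\nu(r)$ with respect to $e^{i\nu\theta}$, $\nu\in\frac12+\bZ$, lie in $L^q(r\,dr)$. They are linear combinations of the modified Bessel functions $I_{|\nu|}$ and $K_{|\nu|}$. The first of these grows exponentially. The second behaves like $r^{-|\nu|}$ at $0$, and $|\nu|q>2$. Hence $v=0$. Thus $(1-\Delta)\D$ is dense. By Prop.~\ref{diss} the closure $H$ of $\Delta$ generates a contraction semigroup, and $\D$ is a core for $H$.

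Next we identify the semigroup. Its kernel is of Sommerfeld's type and goes back to Carslaw \cite{ca}; we include the verification. For $x=(r,\theta)$ and $y=(r',\theta')$ in $\Sigma$ put $\sigma=\sqrt{rr'}\cos\frac{\theta-\theta'}2$ and
$$k_t(x,y)=p_t(x-y)\,\erf(\sigma/\sqrt t) \ .$$
Here $p_t(z)=(4\pi t)^{-1}e^{-|z|^2/4t}$, and $x-y$ is the difference of the images in the plane. The kernel is symmetric, odd in each variable and bounded in modulus by $p_t(x-y)$. Hence it defines contractions $T_t$ on $E^p$.

In complex notation $\sigma=\re(\sqrt x\,\overline{\sqrt y})$. From this one reads off that
$$\Delta_x\sigma=0 \ ,\qquad|\nabla_x\sigma|^2=\frac{r'}{4r} \ ,\qquad(x-y)\cdot\nabla_x\sigma=\frac\sigma2\Big(1-\frac{r'}r\Big) \ .$$
Together with $\erf''(u)=-2u\erf'(u)$ these identities show that $k_t$ solves the heat equation in $x$, hence also in $y$.

For $t\to0$ the factor $\erf(\sigma/\sqrt t)$ tends to $1$ uniformly for $y$ near $x$ in $\Sigma$. By dominated convergence $T_tf\to f$ for $f\in\D$, and partial integration gives $T_tf=f+\int_0^tT_u\Delta f\,du$. This equation extends to $f\in\dom H$. Therefore $u\mapsto T_{t-u}S_uf$ is constant, and $S_t=T_t$.

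We have that $|\nabla_x^2\sigma|\le C\sqrt{r'}\,r^{-3/2}$ and $r'\le r+|x-y|$. The function $\erf$ and its first two derivatives are bounded. It follows that
$$|\nabla_x^jk_1(x,y)|\le C(1+r^{-3/2})\,e^{-|x-y|^2/8} \ ,\qquad j\le2 \ .$$
Convolution with a Gaussian maps $L^p(\bR^2)$ boundedly into $L^p\cap L^\infty$. Since $p<4/3$, the function $r^{-3/2}$ is locally in $L^p(\bR^2)$. Hence $S_1$ maps $E^p$ boundedly into $W^{2,p}(\Sigma)$. The assertion for general $t$ follows from the scaling relation $k_t(x,y)=t^{-1}k_1(x/\sqrt t,y/\sqrt t)$.
\end{proof}

Note that for $p>1$ these spaces are uniformly convex.

\subsection{Derivations of a commutative $C^*$-algebra}

We pass from $E^1$ to the continuous functions on its dual ball. This requires a version of the density statement in Prop.~\ref{Lp} for several branch points.

\begin{prop}
There are a separable commutative unital $C^*$-algebra $A$, a dense $*$-subalgebra $\D_A$ and two commuting $*$-derivations $\delta_1,\delta_2:\D_A\to\D_A$ with the following properties:
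\begin{enumerate}
\item The closures of $\delta_1$ and $\delta_2$ generate automorphism groups.
\item The closure of $\Delta=\delta_1^2+\delta_2^2$ generates a contraction semigroup.
\item The two automorphism groups do not commute.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z$ be the closed unit ball of the dual space of $E^1$ with the weak-$*$ topology, and let $A=C(Z)$. Evaluation defines an isometric map $E^1\to A$, $f\mapsto\hat f$. Let $\D_A$ be the complex unital algebra generated by the $\hat f$ with $f\in\D$. It is a $*$-subalgebra, and it is dense by the Stone--Weierstrass theorem.

The groups $U_k$ of \S\ref{plane} induce strongly continuous automorphism groups $\alpha^k$ of $A$ with $\alpha^k_t(\hat f)=\widehat{U_k(t)f}$. They do not commute. Their generators restrict to $*$-derivations $\delta_k$ of $\D_A$ with $\delta_k\hat f=\widehat{\partial_kf}$, and these commute. The $\hat f$ with $f\in\D$ supported away from the $x_k$-axis generate a dense $\alpha^k$-invariant unital subalgebra of $\D_A$. Hence $\D_A$ is a core for the generator of $\alpha^k$. This shows (1) and (3).

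By Prop.~\ref{diss} the operator $\Delta$ is dissipative. It remains to show that a functional $\varphi\in A^*$ that annihilates $(1-\Delta)\D_A$ is zero. Clearly $\varphi(1)=0$.

Let $n\ge1$. The form $(f_1,\dots,f_n)\mapsto\varphi(\hat f_1\cdots\hat f_n)$ is a bounded $n$-linear form on $E^1$. The projective tensor product of $L^1$-spaces is the $L^1$-space of the product. Hence the form is given by a bounded measurable function $v$ on $\Sigma^n$ that is odd in each variable. By the Leibniz rule, and since products of test functions span a dense space of test functions, $v$ is a weak solution on $\Sigma^n$ of
$$\sum_{k=1}^2\big(\partial_k^{(1)}+\dots+\partial_k^{(n)}\big)^2v=v \ .$$
Here $\partial_k^{(i)}$ acts on the $i$-th variable.

We write the points of $(\bR^2)^n$ as $(x+y_1,\dots,x+y_n)$ with $y_1=0$. In these coordinates the operator is the Laplacian in $x$. For almost every $(y_2,\dots,y_n)$ we therefore get a bounded solution of $\Delta v=v$ on $\bR^2\setminus\{-y_1,\dots,-y_n\}$, which is locally defined up to sign. By elliptic regularity it is smooth. The function $u=|v|^2$ is single valued and bounded, and $\Delta u\ge2u$.

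Consider the barrier
$$\psi(x)=\sum_{i=1}^n\big(|x+y_i|^2-\log|x+y_i|\big) \ .$$
It is positive, tends to $+\infty$ at the punctures and at infinity, and fulfills $\Delta\psi=4n$. For $\ve>0$ the function $u-\ve\psi$ attains its maximum, and at that point $2u\le\Delta u\le4n\ve$. Hence $u\le\ve\psi+2n\ve$ everywhere. Letting $\ve\to0$ we get that $u=0$.

Thus $v=0$ almost everywhere. Since $n$ was arbitrary, $\varphi$ vanishes on $\D_A$.
\end{proof}

\end{document}
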